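\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{assumption}{\bf Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cs}{\mathcal S}
\newcommand{\hf}{\widehat f}
\newcommand{\hM}{\widehat M}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{\mathrm{tr}}
\allowdisplaybreaks

\begin{document}
\title{Lagged Inverse Moments for Sufficient Forecasting:\\ Serial Dependence Makes Second Moments Exhaustive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the forecasting of a time series that depends on $K$ latent factors through a few linear indices and an unknown link function. Inverse moment methods of any fixed order miss some links. For independent data the defect is believed to be unavoidable: if the first informative inverse moment has order $k$, broad classes of efficient algorithms need about $K^{k/2}$ observations. We show that serial dependence removes this obstruction. For a Gaussian factor process with a symmetric positive definite autocovariance at some lag, the inverse second moment given a \emph{pair} of responses recovers the whole central subspace for \emph{every} link. One singular value decomposition attains the optimal rate $(K/T)^{1/2}$ from $T$ observations, apart from the cost of estimating the factors. The resulting forecast satisfies an oracle inequality even when no index model holds. We extend the recovery result to two classes of non-Gaussian and time-irreversible processes, without the linearity and constant variance conditions. Finally, for even single-index links and autocorrelation $\rho$, we show that $\min(K\rho^{-2(k-1)},K^{k/2})$ observations suffice and prove a low-degree lower bound that matches this up to logarithms.
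\end{abstract}

\section{Introduction}

Large panels of predictors are routinely used to forecast economic and financial series. The standard tool is the method of Stock and Watson (2002), which regresses the target on estimated factors. Fan, Xue and Yao (2017) replaced the linear regression by an unknown function of several indices. Their model is
\begin{eqnarray}
y_{t+1}&=&g(\Phi'f_t,\epsilon_{t+1}),\label{model}\\
x_t&=&Bf_t+u_t,\qquad 1\le t\le T,\label{factor}
\end{eqnarray}
where $x_t\in\R^p$ is observed, $f_t\in\R^K$ holds the latent factors, $B$ is the loading matrix and $u_t$ is idiosyncratic noise. The $K\times L$ matrix $\Phi$ has orthonormal columns, the link $g$ is measurable, and the $\epsilon_t$ are i.i.d.\ and independent of the factors. The goal is to estimate the column space $\cs$ of $\Phi$ and use it to forecast. We take the link to have no redundant direction: for $z\sim N(0,I_L)$, there is no proper subspace such that $g(z,\epsilon)$ is independent of $z$ given the projection of $z$ on that subspace. For normal factors this says exactly that $\cs$ is the central subspace (Cook, 1998).

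Fan, Xue and Yao (2017) estimated $\cs$ by sliced inverse regression (Li, 1991), which cannot see symmetric links. Luo, Xue, Yao and Yu (2022), whose paper is our starting point, moved to directional regression (Li and Wang, 2007) and to inverse third moments, and allowed $K=o\{\min(p^{1/3},T^{1/2})\}$. Each added moment detects more links, but each method must still \emph{assume} that it is exhaustive, that is, that it detects all of $\cs$. This coverage condition fails for simple links. If $z$ is standard normal and $y=z^2e^{-z^2}$, the first three moments of $z$ given $y$ do not depend on $y$ (Damian et al., 2024), so all these methods detect nothing. Estimators based on gradients are exhaustive (Xia, 2007; Yuan et al., 2023), but they smooth over $\R^K$ and their guarantees deteriorate quickly with $K$.

For independent observations there is strong evidence that this conflict cannot be resolved. Damian et al.\ (2024) call the order $k$ of the first informative inverse moment the generative exponent, and show that smooth links have arbitrarily large $k$. With Gaussian predictors, a sample size of order $K^{\max(1,k/2)}$ is sufficient, and $K^{k/2}$ is necessary for statistical query and low-degree algorithms. Damian, Lee and Bruna (2025) and Latourelle-Vigeant and Misiakiewicz (2026) treat several indices. Hence no efficient method is expected to handle every link with a sample size bounded by a fixed power of $K$.

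Forecasting data are not independent. The theory of sufficient forecasting has treated their dependence as a nuisance to be controlled by mixing conditions. We show that it solves the problem of exhaustiveness, through the following procedure.

\medskip
\noindent Step 1. Extract principal components $\hf_t$ from the panel.

\noindent Step 2. Compute the second moment of $(\hf_t,\hf_{t+j})$, weighted by the similarity of the two responses $y_{t+1}$ and $y_{t+j+1}$. Standardize it and take the leading singular vectors of its off-diagonal block.

\noindent Step 3. Regress the target nonparametrically on the resulting indices.
\medskip

The block in Step 2 turns out to be the \emph{autocovariance of the gradient} of the regression function. It combines inverse moments of all orders, and under positive autocorrelation they cannot cancel. Yet it is only a weighted covariance matrix, so it can be estimated whenever $K/T\to0$.

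Theorems \ref{thm:exh} and \ref{thm:rate} make this precise for Gaussian factor processes. They give exhaustive estimation at the rate $(K/T)^{1/2}+p^{-1}$ for every link, with no smoothness or coverage condition. Theorem \ref{thm:oracle} gives a forecasting guarantee that is uniform over links and does not require (\ref{model}). Theorems \ref{thm:linear} and \ref{thm:persist} treat non-Gaussian linear processes and persistent processes with unknown nonlinear dynamics. Theorem \ref{thm:lower} shows that, among low-degree methods, our use of weak dependence cannot be improved beyond logarithmic factors.

The idea that dependent samples can make learning easier comes from the study of Boolean functions observed along a random walk on the hypercube (Bshouty et al., 2005; Arpe and Mossel, 2008). The closest work is Cornacchia, Mikulincer and Mossel (2026). They learn functions of a few coordinates from a nearly linear number of single-bit flips, using temporal differences, and ask about more general dependence. Here the relevant directions are arbitrary, all coordinates move at once, and the dynamics are unknown. For Gaussian inputs, De, Mossel and Neeman (2019) and Diakonikolas et al.\ (2024) use gradients of a smoothed regression function, which they obtain by \emph{querying} it at chosen points. Our Theorem \ref{thm:oracle} adapts the dimension reduction argument of the latter paper to a passively observed series. We also borrow Stein's identity as used by Li (1992), and the use of a kernel on the responses from Damian, Lee and Bruna (2025). The time series version of sliced inverse regression in Matilainen et al.\ (2017) uses several lags but conditions on one response at a time.

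We write $Y_t=y_{t+1}$ and $z_t=\Phi'f_t$. For matrices, $\|\cdot\|$ is the spectral norm, $\sigma_i(\cdot)$ is the $i$th largest singular value, and $P_{\mathcal V}$ is the projection on a subspace $\mathcal V$. In all limits $L$ is fixed, $p\to\infty$ and $K/T\to0$. The positive constants $c,C$ do not depend on $(K,p,T)$ and may change between occurrences. Proofs are in the Appendix.

\section{Accuracy of the estimated factors}

Let $X$, $F'$ and $U$ have columns $x_t$, $f_t$ and $u_t$. Let $\widehat F/\sqrt T$ hold the $K$ leading eigenvectors of $X'X$, and put $\widehat B=X\widehat F/T$ and $\hL=(\widehat B'\widehat B)^{-1}\widehat B'$. The estimated factors are
\[
\hf_t=\hL x_t=Hf_t+\hL u_t,\qquad H=\hL B .
\]
The matrix $H$ expresses the usual indeterminacy of factor analysis. A direction $v$ for $\hf_t$ corresponds to the direction $H'v$ for $f_t$.

\begin{assumption}[Loadings and Errors]\label{as:factor}
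(1) The eigenvalues of $B'B/p$ lie in $[c,C]$. (2) $U$ is independent of the factors and responses, and $E\exp\{\tr(A'U)\}\le\exp(C\|A\|_F^2)$ for every $p\times T$ matrix $A$.
\end{assumption}

Part (2) imposes sub-Gaussian tails and permits weak dependence across both time and series. The next lemma shows that weighted second moments are nearly unaffected by the estimation of the factors. It plays the role of the invariance result of Luo et al.\ (2022).

\begin{lemma}\label{lem:factor}
Suppose that Assumption \ref{as:factor} holds and that the eigenvalues of $F'F/T$ lie in $[c,C]$ with probability tending to one. Let the $T\times K$ matrix $A$ and the weights $|\omega_t|\le C$ be functions of the factors and responses, and fix $i,j\ge0$. With probability tending to one,
\begin{itemize}
\item[1)] $\|\hL\|\le Cp^{-1/2}$, $\|H\|\le C$ and $\|H^{-1}\|\le\frac32\|F\|/\sqrt T$;
\item[2)] $\|\hL U\|^2\le C(1+T/p)$ and $\|\hL UA\|\le C\|A\|$;
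\item[3)] $\|T^{-1}\sum_t\omega_t(\hf_{t+i}\hf_{t+j}'-Hf_{t+i}f_{t+j}'H')\|\le C(T^{-1/2}+p^{-1})$.
\end{itemize}
\end{lemma}

\section{Dimension reduction based on lagged inverse moments}

\subsection{An exhaustiveness result}

The linearity and constant variance conditions of directional regression, when imposed for all subspaces, amount to normality of $f_t$. We begin with factors that are jointly normal over time, and relax this in \S4. Fix a lag $j\ge1$.

\begin{assumption}[Gaussian Factor Process]\label{as:gauss}
$\{f_t\}$ is a centered stationary Gaussian process with $\var(f_t)=I_K$. The covariance matrix of every finite segment of the process has norm at most $C$, and $\Gamma=E(f_tf_{t+j}')$ satisfies $\|\Gamma\|\le1-c$.
\end{assumption}

Let $\kappa(y,\tilde y)=\langle h(y),h(\tilde y)\rangle$, where $h=(h_1,h_2,\ldots)$ takes values in the unit ball of $\ell^2$. We require that $Eh(Y)$ determine the law of $Y$. One may always take $\kappa(y,\tilde y)=e^{-|y-\tilde y|}$ (Sriperumbudur et al., 2010). Put
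\[
w_t=(f_t',f_{t+j}')',\qquad \Omega=\var(w_t),\qquad \kappa_t=\kappa(Y_t,Y_{t+j}).
\]
With $[\,\cdot\,]_{12}$ denoting the upper right $K\times K$ block, our kernel matrix is
\begin{equation}\label{eq:M}
M=\Big[\Omega^{-1}E\big[\kappa_t\{E(w_tw_t'\mid Y_t,Y_{t+j})-\Omega\}\big]\Omega^{-1}\Big]_{12}.
\end{equation}

To describe $M$, let $m(z)=Eh\{g(z,\epsilon)\}$, with coordinates $m_a$. Let $\mathcal H_k=(-1)^k(k!)^{-1/2}\nabla^k\gamma/\gamma$ be the normalized Hermite tensor, where $\gamma$ is the standard normal density. Arrange $E\{m_a(z)\mathcal H_k(z)\}$, $z\sim N(0,I_L)$, as an $L\times L^{k-1}$ matrix $\Theta_{k,a}$. It is an ordinary inverse moment of order $k$, and $\sum_{k,a}\|\Theta_{k,a}\|_F^2\le1$. For $L\times L$ matrices $R$ with $\|R\|<1$, define
\begin{equation}\label{eq:N}
N(R)=\sum_{k\ge1}k\sum_a\Theta_{k,a}R^{\otimes(k-1)}\Theta_{k,a}'.
\end{equation}

\begin{theorem}\label{thm:exh}
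Under model (\ref{model}) and Assumption \ref{as:gauss}, let $R=\Phi'\Gamma\Phi$. For every link $g$,
\begin{itemize}
\item[1)] $M=\Phi N(R)\Phi'$;
\item[2)] if $R$ is symmetric and $R\succeq\rho I_L$ with $\rho>0$, then the column space of $M$ is $\cs$, and
\[
\sigma_L(M)\ge\lambda(\rho):=\lambda_{\min}\{N(\rho I_L)\}>0;
\]
\item[3)] the matrices $R$ with $\|R\|<1$ for which $N(R)$ is singular form a Lebesgue null set in $\R^{L\times L}$.
\end{itemize}
\end{theorem}

The number $\lambda(\rho)$ depends only on $g$, $\kappa$ and $\rho$, and not on $K$. Statement 2) applies to every subspace at once if $\Gamma$ is symmetric and $\Gamma\succeq\rho I_K$. This is so for independent autoregressions of order one with coefficients in $[0.2,0.8]$, the simulation design of Luo et al.\ (2022). It is also so at lag two for any first-order vector autoregression whose coefficient matrix is symmetric with eigenvalues bounded away from zero. Statement 3) covers non-symmetric autocovariances, and hence time-irreversible processes.

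Formula (\ref{eq:N}) shows why independence is the difficult case. At $R=0$ only the term $k=1$ survives, and $M$ is a kernel form of the sliced inverse regression matrix. At $R=\rho I_L$ the inverse moment of order $k$ enters with weight $k\rho^{k-1}>0$.

\subsection{Consistency of the estimator}

\noindent Implementation of Step 2. Let $n=T-j$, $\widehat w_t=(\hf_t',\hf_{t+j}')'$, $\widehat\Omega=n^{-1}\sum_{t\le n}\widehat w_t\widehat w_t'$ and $\bar\kappa=n^{-1}\sum_{t\le n}\kappa_t$. Compute
\[
\hM=\Big[\widehat\Omega^{-1}\Big\{n^{-1}\sum_{t\le n}(\kappa_t-\bar\kappa)\widehat w_t\widehat w_t'\Big\}\widehat\Omega^{-1}\Big]_{12},
\]
and let $\widehat\Phi$ hold its $L$ leading left singular vectors. This takes $O(TK^2)$ operations. The estimated indices are $\widehat\Phi'\hf_t$, so the estimate of $\cs$ is the column space $\widehat\cs$ of $H'\widehat\Phi$.

\begin{theorem}\label{thm:rate}
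Let $r=(K/T)^{1/2}+p^{-1}$. Under Assumptions \ref{as:factor} and \ref{as:gauss}, uniformly over links,
\[
\|H'\hM H-M\|=O_P(r),\qquad \|P_{\widehat\cs}-P_{\cs}\|=O_P\{r/\sigma_L(M)\}.
\]
In particular, if $\Phi'\Gamma\Phi$ is symmetric with eigenvalues bounded below by a positive constant, then for every fixed link
\[
\|P_{\widehat\cs}-P_{\cs}\|=O_P\{(K/T)^{1/2}+p^{-1}\}.
\]
\end{theorem}

The term $(K/T)^{1/2}$ is optimal among all estimators. Indeed, take $L=1$ and a binary response with $P(Y_t=1\mid z_t)=1/2+\sin(z_t)/4$. The law of the panel does not involve the index. The Kullback--Leibler divergence between the models with indices $\phi$ and $\tilde\phi$ is therefore at most $CT\|\phi-\tilde\phi\|^2$, even with observed factors. Fano's lemma on a packing of a spherical cap gives a lower bound of order $(K/T)^{1/2}$.

Neither $K$ nor $L$ has to be known. By the proof of Lemma \ref{lem:factor}, the number of singular values of $X$ above $\{pT(p+T)\}^{1/4}$ is consistent for $K$. In the last case of Theorem \ref{thm:rate}, Weyl's inequality shows that the number of singular values of $\hM$ above $r^{1/2}$ is consistent for $L$.

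\subsection{Consistency of the forecast}

The constant $\lambda(\rho)$ is small when a direction has little influence on the response. Such a direction should matter little for forecasting, and the next result confirms this. We now drop the index model and let $Y_t=g(f_t,\epsilon_{t+1})$, where $|g|\le1$ and $g$ is otherwise arbitrary and may change with $K$. Let $\mu(f_t)=E(Y_t\mid f_t)$.

\medskip
\noindent Implementation of Step 3. Compute $\hM$ with $\kappa(y,\tilde y)=y\tilde y$, and let $\widehat V$ hold its $\min(d,K)$ leading left singular vectors. Let $\widehat q$ minimize $\sum_t\{Y_t-q(\widehat V'\hf_t)\}^2$ over the $2L_0$-Lipschitz functions with values in $[-1,1]$. This is a convex quadratic program in the fitted values, followed by a Lipschitz extension. The forecast at $x$ is $\widehat y(x)=\widehat q(\widehat V'\hL x)$.

\begin{theorem}\label{thm:oracle}
Suppose that Assumptions \ref{as:factor} and \ref{as:gauss} hold, and that $\Gamma$ is symmetric with $\Gamma\succeq\rho I_K$ for a fixed $\rho>0$. For all $\eta,L_0>0$ and $L\ge1$ there is an integer $d$, not depending on $(K,p,T)$ or $g$, such that with probability tending to one, uniformly in $g$,
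\[
E_*\{\mu(f_*)-\widehat y(x_*)\}^2\le\inf_{q,\Psi}E_*\{\mu(f_*)-q(\Psi'f_*)\}^2+\eta .
\]
Here $E_*$ averages over an independent copy $(f_*,x_*)$ of $(f_1,x_1)$. The infimum is over all $L_0$-Lipschitz $q$ and all $K\times L$ matrices $\Psi$ with orthonormal columns.
\end{theorem}

Thus a polynomial-time forecast competes with the best Lipschitz $L$-index forecast based on the true factors as soon as $K/T\to0$ and $p\to\infty$. For independent data, the lower bounds recalled in \S1 indicate that no fixed power of $K$ suffices for all $\eta$, even when the index model is correct.

\section{Relaxing the normality condition}

Autocorrelation alone cannot be enough. Suppose $f_{t+1}$ equals $f_t$ with probability $1/2$ and is otherwise drawn afresh. Then $\Gamma=I_K/2$ at lag one, but for a noiseless link the whole series can be simulated from an independent sample. Some condition on the dynamics is therefore needed, and we give two. Neither requires linearity, constant variance or time reversibility. Both require smoothness of $m$, which holds, for example, when $y_{t+1}$ is a function of $z_t$ with bounded derivatives plus normal noise.

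The first condition is in the spirit of Hall and Li (1993) and of Theorem 3 in Luo et al.\ (2022). It allows any fixed autocorrelation and is useful when no single shock dominates the indices.

\begin{assumption}[Linear Factor Process]\label{as:linear}
$f_t=\sum_{l\ge0}A_le_{t-l}$, where the vectors $e_t$ are i.i.d.\ and have independent coordinates with mean zero, variance one and sub-Gaussian norm at most $C$. Moreover, $\var(f_t)=I_K$, $\|\Gamma\|\le1-c$, and the $\beta$-mixing coefficient of $\{f_t\}$ at lag $\lceil C\log T\rceil$ is $o(1/T)$.
\end{assumption}

\begin{theorem}\label{thm:linear}
Suppose that Assumptions \ref{as:factor} and \ref{as:linear} hold, $K\log T=o(T)$, and $m$ has bounded derivatives up to order five. Let $\tau$ be the largest norm of a column of any $\Phi'A_l$, and let $R=\Phi'\Gamma\Phi$. Then
\[
\|H'\hM H-\Phi N(R)\Phi'\|=O_P\{\tau+(K\log T/T)^{1/2}+p^{-1}\}.
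\]
If the link is fixed and $R$ is symmetric with $R\succeq cI_L$, then $\|P_{\widehat\cs}-P_\cs\|$ has the same order.
\end{theorem}

For independent autoregressive factors and indices spread evenly over them, $\tau=O(K^{-1/2})$.

The second condition covers every subspace and unknown nonlinear dynamics, but requires persistent factors.

\begin{assumption}[Persistent Factor Process]\label{as:persist}
For some $\delta=\delta_T\in(0,1)$,
\[
f_{t+1}-f_t=\delta b_t+\delta^{1/2}\xi_{t+1},
\]
where $b_t$ is measurable with respect to the history $\mathcal F_t$ of the factors.
(1) $E(\xi_{t+1}\mid\mathcal F_t)=0$ and $E(\xi_{t+1}\xi_{t+1}'\mid\mathcal F_t)=\Sigma_\xi$, a nonrandom matrix with eigenvalues in $[c,C]$.
(2) For unit $v$, $E[\exp\{(v'\xi_{t+1})^2/C\}\mid\mathcal F_t]\le2$ and $E\exp\{(v'b_t)^2/C\}\le2$.
(3) With probability tending to one, $\|T^{-1}\sum_tb_tb_t'\|\le C$ and the eigenvalues of $F'F/T$ lie in $[c,C]$.
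\end{assumption}

Only the size of the drift $b_t$ is restricted, and the process need not be stationary or Markov. We apply the lagged moment to increments. Let $n=T-3$, $\widehat\Delta_t=\hf_{t+1}-\hf_t$, $\widehat S=n^{-1}\sum_{t\le n}\widehat\Delta_t\widehat\Delta_t'$, and
\[
\omega_t=\langle h(Y_{t+1})-h(Y_t),\,h(Y_{t+3})-h(Y_{t+2})\rangle,\qquad
\widetilde M=\widehat S^{-1}\Big(n^{-1}\sum_{t\le n}\omega_t\widehat\Delta_t\widehat\Delta_{t+2}'\Big)\widehat S^{-1}.
\]
Each $\omega_t$ takes four evaluations of $\kappa$, and $\delta$ need not be known. Define $\widetilde\cs$ from $\widetilde M$ as $\widehat\cs$ was defined from $\hM$. The target is now the average outer product of gradients, $G=n^{-1}\sum_{t\le n}\sum_a\nabla m_a(z_t)\nabla m_a(z_t)'$.

\begin{theorem}\label{thm:persist}
Suppose that Assumptions \ref{as:factor} and \ref{as:persist} hold, $m$ has bounded first and second derivatives, and
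\[
\tilde r=\delta^{1/2}(\log T)^{3/2}+\delta^{-3/2}(K\log T/T)^{1/2}+\delta^{-2}p^{-1}\to0.
\]
Then $\|H'\widetilde MH-\Phi G\Phi'\|=O_P(\tilde r)$. If $G\succeq cI_L$ with probability tending to one, then $\|P_{\widetilde\cs}-P_\cs\|=O_P(\tilde r)$.
\end{theorem}

The condition on $G$ excludes no smooth link. It holds whenever the empirical law of $z_t$ converges to a law with full support, since a null vector of the limit of $G$ would be a redundant direction. For $\delta=(\log T)^{-4}$, the theorem gives consistency once $T/K$ and $p$ exceed a power of $\log T$. We do not claim that $\tilde r$ is the optimal rate.

\section{Determining how much dependence is needed}

We now let the autocorrelation be small and ask when it stops helping. Let $L=1$, let the factors be observed, and let
\[
f_t=\rho f_{t-1}+(1-\rho^2)^{1/2}e_t,\qquad e_t\sim N(0,I_K),
\]
be stationary. Suppose that the response takes finitely many values and that each $\ell_y(z)=P(Y_t=y\mid z_t=z)/P(Y_t=y)$ is even. The generative exponent $k$ is the least $l\ge1$ such that $E\{\ell_y(z_t)\mathcal H_l(z_t)\}\ne0$ for some $y$. Every even $k$ occurs: take $P(Y_t=1\mid z_t=z)=1/2+\mathcal P_k(z)e^{z^2/2}I(|z|\le1)/4$, with $\mathcal P_k$ the Legendre polynomial.

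By (\ref{eq:N}), $\lambda(\rho)\ge c\rho^{k-1}$, so our estimator is consistent when $T\gg K\rho^{-2(k-1)}$. Alternatively, one can keep every $\lceil C\log T\rceil$th observation. The retained sample is independent up to a vanishing total variation error, and the estimator of Damian et al.\ (2024) applies to it. Up to a logarithm, the better of the two methods needs
\begin{equation}\label{eq:threshold}
T^*=\min\{K\rho^{-2(k-1)},\,K^{k/2}\}
\end{equation}
observations. One might hope to do better by combining higher moments with many lags. The next theorem rules this out for low-degree methods.

Let $\mathbb P$ be the joint law of $F$ and $Y=(Y_1,\ldots,Y_T)$ when the index $\phi$ is uniform on the unit sphere. Let $\mathbb Q$ be the product of the marginal laws of $F$ and $Y$. Under $\mathbb Q$ each series keeps its own dynamics, but the factors are useless for forecasting.

\begin{theorem}\label{thm:lower}
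There are $c,C>0$, depending only on the link, with the following property. Let $0\le\rho\le c$ and $1\le D\le cK$. Let $\psi(F,Y)$ be a polynomial of degree at most $D$ in $F$ whose coefficients are arbitrary functions of $Y$. Then, for all $T$,
\[
(E_{\mathbb P}\psi-E_{\mathbb Q}\psi)^2\le\var_{\mathbb Q}(\psi)\left(\exp\left[CT\left\{\rho^{2(k-1)}\frac DK+\Big(\frac DK\Big)^{k/2}\right\}\right]-1\right).
\]
\end{theorem}

Hence no such statistic separates $\mathbb P$ from $\mathbb Q$ when $T=o(T^*/D^{k/2})$. With $D$ a power of $\log K$, this is the standard form of evidence for computational hardness (Kunisky, Wein and Bandeira, 2019). It concerns detection by this class of statistics, and is not a proof about all polynomial-time algorithms. In this sense (\ref{eq:threshold}) is sharp, and dependence begins to help at $\rho=K^{-(k-2)/(4k-4)}$. The difficulty in the proof is that the responses are dependent under both hypotheses, so the likelihood ratio does not factor over time. We handle this by continuing its second moment to complex correlations and showing that it has no zeros near the origin.

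\appendix
\section{Proofs}

We use standard facts about nets and Bernstein's inequality (Vershynin, 2018). In particular, the norm of a matrix is at most twice the maximum of its bilinear form over $1/4$-nets of the unit spheres, and such a net in $\R^K$ needs at most $9^K$ points.

\subsection*{Proof of Lemma \ref{lem:factor}}
Assumption \ref{as:factor}(2) and a net argument give $\|U\|\le C(\sqrt p+\sqrt T)$ with probability tending to one. Conditionally on the factors and responses, the same argument gives $\|UA\|\le C\|A\|(\sqrt p+\sqrt K)\le C\|A\|\sqrt p$. Weyl's inequality yields $\sigma_K(X)\ge\sigma_K(BF')-\|U\|\ge c\sqrt{pT}$ and $\sigma_{K+1}(X)\le\|U\|$.

The singular value decomposition of $X$ shows that $\hL X=\widehat F'$ and $\|\hL\|=\sqrt T/\sigma_K(X)$. This proves 2) and the first two bounds in 1). The third follows from
\[
\sigma_K(H)\|F\|\ge\sigma_K(HF')=\sigma_K(\widehat F'-\hL U)\ge\sqrt T\{1-o(1)\}.
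\]
For 3), substitute $\hf_t=Hf_t+\hL u_t$. Up to transposition, each cross term has the form $T^{-1}\hL UAH'$ with $\|A\|\le C\|F\|\le C\sqrt T$. The quadratic term has norm at most $C\|\hL U\|^2/T$. Now apply 2). \qed

\subsection*{Proof of Theorem \ref{thm:exh}}
1) The errors are independent, so $E(\kappa_t\mid F)=\sum_am_a(z_t)m_a(z_{t+j})$. For smooth $\psi$ whose derivatives have polynomial growth, two Gaussian integrations by parts give
\begin{equation}\label{eq:stein}
\Omega^{-1}E\{\psi(w_t)(w_tw_t'-\Omega)\}\Omega^{-1}=E\nabla^2\psi(w_t).
\end{equation}
Suppose first that $m_a$ is a polynomial, and take $\psi(w_t)=m_a(z_t)m_a(z_{t+j})$. The upper right block of (\ref{eq:stein}) is $\Phi E\{\nabla m_a(z_t)\nabla m_a(z_{t+j})'\}\Phi'$. We have $\nabla m_a=\sum_k\sqrt k\,\Theta_{k,a}\mathcal H_{k-1}$. For symmetric tensors $\theta,\tilde\theta$, Mehler's formula reads
\[
E\langle\theta,\mathcal H_k(z_t)\rangle\langle\tilde\theta,\mathcal H_l(z_{t+j})\rangle=I(k=l)\,\theta'R^{\otimes k}\tilde\theta.
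\]
Consequently,
\[
\big[\Omega^{-1}E\{m_a(z_t)m_a(z_{t+j})(w_tw_t'-\Omega)\}\Omega^{-1}\big]_{12}=\Phi\sum_kk\,\Theta_{k,a}R^{\otimes(k-1)}\Theta_{k,a}'\Phi'.
\]
Both sides are continuous in $m_a\in L^4(\gamma)$: the left by H\"older's inequality, and the right because $\sup_kk\|R\|^{k-1}<\infty$. Polynomials are dense in $L^4(\gamma)$, so the identity holds for every bounded $m_a$. Sum over $a$, using $\sum_a|m_a(z_t)m_a(z_{t+j})|\le1$.

2) We have $R^{\otimes(k-1)}\succeq\rho^{k-1}I$, so $N(R)\succeq N(\rho I_L)$. Suppose that $v'N(\rho I_L)v=0$ for a unit vector $v$. Then $v'\Theta_{k,a}=0$ for all $k$ and $a$. By symmetry, every Hermite coefficient of $m$ lies in a tensor power of $v^\perp$. Therefore $E\{h(Y_t)\mid z_t\}=E\{h(Y_t)\mid P_{v^\perp}z_t\}$ almost surely. By the choice of $h$, the two conditional laws of $Y_t$ agree. This makes $v$ redundant, a contradiction.

3) The series (\ref{eq:N}) converges locally uniformly for complex $R$ with $\|R\|<1$. Thus $\det N(R)$ is real analytic on the connected set of real matrices with $\|R\|<1$. It is nonzero at $I_L/2$ by 2), so its zero set is null. \qed

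\subsection*{Proof of Theorem \ref{thm:rate}}
We use Theorem 1(i) of Chen, Dafnis and Paouris (2015). If centered jointly Gaussian vectors $Z_1,\ldots,Z_n$ have joint covariance at most $q\,\mathrm{diag}\{\var(Z_1),\ldots,\var(Z_n)\}$, then
\begin{equation}\label{eq:cdp}
E\prod_t\varphi_t(Z_t)\le\prod_t\{E\varphi_t(Z_t)^q\}^{1/q}
\end{equation}
for all nonnegative measurable $\varphi_t$.

By absorbing a transformation into $g$, we may take $\epsilon_t$ standard normal. Let $Z_t=(w_t,\epsilon_{t+1},\epsilon_{t+j+1})$. Each factor vector and each error occurs in at most two of these blocks, so their joint covariance has norm at most $C$. Also $\var(Z_t)\succeq cI$, because $\|\Gamma\|\le1-c$. Hence (\ref{eq:cdp}) holds with a constant $q$. If $\psi(Z_t)$ is centered with bounded sub-exponential norm, it follows that $E\exp\{s\sum_t\psi(Z_t)\}\le e^{Cns^2}$ for $|s|\le c$, and so
\begin{equation}\label{eq:bern}
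P\Big\{\Big|n^{-1}\sum_t\psi(Z_t)\Big|>s\Big\}\le2\exp\{-cn\min(s,s^2)\},\qquad s>0.
\end{equation}
The same holds for the blocks $(f_t,\epsilon_{t+1})$, $t\le T$.

Apply (\ref{eq:bern}) to the centered versions of $\kappa_t$, $(v'w_t)^2$, $\kappa_t(v'w_t)^2$ and $(v'f_t)^2$, with $v$ ranging over nets. Then $\bar\kappa$, $n^{-1}\sum w_tw_t'$, $n^{-1}\sum\kappa_tw_tw_t'$ and $F'F/T$ are within $O_P\{(K/T)^{1/2}\}$ of their means. By Lemma \ref{lem:factor}, with $H_2=\mathrm{diag}(H,H)$,
\begin{gather*}
\widehat\Omega=H_2\Omega H_2'+O_P(r),\\
n^{-1}\sum_t(\kappa_t-\bar\kappa)\widehat w_t\widehat w_t'=H_2E\{\kappa_t(w_tw_t'-\Omega)\}H_2'+O_P(r).
\end{gather*}
The matrices $H$, $H^{-1}$, $\Omega$ and $\Omega^{-1}$ are bounded. Therefore $\hM=M_H+O_P(r)$, where $M_H=(H')^{-1}MH^{-1}$. This proves the first claim. The only property of the link and kernel that we used is $|\kappa_t|\le1$.

Since $M_H$ has rank at most $L$,
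\[
\|(I-\widehat\Phi\widehat\Phi')M_H\|\le\sigma_{L+1}(\hM)+\|\hM-M_H\|\le2\|\hM-M_H\|.
\]
If $\sigma_L(M)>0$, then $M_H$ has column space $(H')^{-1}\cs$ and $\sigma_L(M_H)\ge c\sigma_L(M)$. The sine of the largest angle between this space and the span of $\widehat\Phi$ is thus $O_P\{r/\sigma_L(M)\}$. Applying $H'$ to both spaces multiplies it by at most $\|H\|\|H^{-1}\|$. The last claim follows from Theorem \ref{thm:exh}. \qed

\subsection*{Proof of Theorem \ref{thm:oracle}}
\emph{Discarded directions.} The proof of Theorem \ref{thm:exh}, part 1), applies with $\Phi=I_K$ and $h(y)=y$. If $\Theta_k$ are the Hermite coefficients of $\mu$, it gives
\[
M=\sum_kk\Theta_k\Gamma^{\otimes(k-1)}\Theta_k'\succeq\sum_kk\rho^{k-1}\Theta_k\Theta_k',\qquad \tr M\le\sup_kk(1-c)^{k-1}\le C.
\]
Thus $\sigma_{d+1}(M)\le C/d$, and $\sigma_{d+1}(\hM)\le C/d+o_P(1)$ by the first claim of Theorem \ref{thm:rate}. Let $\mathcal V$ be the column space of $J=H'\widehat V$. If $v\perp\mathcal V$, then $\widehat V'Hv=0$. Hence, for all unit $v\perp\mathcal V$,
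\[
v'Mv\le\|H\|^2\sigma_{d+1}(\hM)+o_P(1)\le\theta,\qquad\text{where }\theta=C/d+o_P(1).
\]

\emph{Approximation.} Consider a competitor $Q(f)=q(\Psi'f)$. Truncation reduces its error, so we may assume $|Q|\le1$. Let $\mathcal W$ be the orthogonal complement of $\mathcal V$ in $\mathcal V+\mathrm{span}(\Psi)$. It has dimension at most $L$. Take an orthonormal basis of $\R^K$ containing bases of $\mathcal V$ and $\mathcal W$. Let $\Pi$ project $L^2(\gamma)$ on the Hermite polynomials, in these coordinates, that involve a coordinate of $\mathcal W$. Then $\bar Q=Q-\Pi Q$ is the average of $Q$ over the $\mathcal W$-coordinates. It is an $L_0$-Lipschitz function of $P_{\mathcal V}f$, bounded by one.

Split Hermite expansions at degree $D$. Summing over the basis vectors $v$ of $\mathcal W$,
\[
\|\Pi\mu_{\le D}\|_2^2\le\sum_v\|\partial_v\mu_{\le D}\|_2^2=\sum_v\sum_{k\le D}k\|\Theta_k'v\|^2\le L\rho^{1-D}\theta.
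\]
Also $\|Q_{>D}\|_2^2\le E\|\nabla Q\|^2/D\le L_0^2/D$ and $\|\mu\|_2\le1$. Therefore
\begin{align*}
\|\mu-\bar Q\|_2^2-\|\mu-Q\|_2^2&=2\langle\mu,\Pi Q\rangle-\|\Pi Q\|_2^2\\
&\le\|\Pi\mu_{\le D}\|_2^2+2\|Q_{>D}\|_2\le L\rho^{1-D}\theta+2L_0D^{-1/2}.
\end{align*}
Choose $D$, and then $d$, to make this at most $\eta/2+o_P(1)$, uniformly in $Q$. With probability tending to one, $\|H^{-1}\|\le2$. Then $P_{\mathcal V}f=J(J'J)^{-1}J'f$ is a $2$-Lipschitz function of $J'f$. So $\bar Q(f)=\bar q(J'f)$ for some $\bar q$ in the class used in Step 3.

\emph{Estimation.} We claim that $T^{-1}\sum_t\{Y_t-q(J'f_t)\}^2$ is within $o_P(1)$ of its mean, uniformly over $\|J\|\le C$ and over $q$ in that class. Fix $s>0$. The matrices $J$ have an $s$-net in Frobenius norm of size $e^{C_sK}$, where constants may now depend on $d$ and $L_0$. When $\|F'F/T\|\le2$, passing to the net changes both risks by at most $Cs$. By Markov's inequality, $J'f_t$ has empirical and population mass at most $s$ outside a ball of radius $Cs^{-1/2}$. On that ball the functions $q$ have a finite $s$-net in the supremum norm, of size independent of $K$. The claim follows from (\ref{eq:bern}), a union bound and $K/T\to0$.

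Replacing $J'f_t$ by $\widehat V'\hf_t$ changes the empirical risk by at most $C\|\hL U\|/\sqrt T=o_P(1)$. Replacing $J'f_*$ by $\widehat V'\hL x_*$ changes the population risk by at most $C\|\hL\|=o_P(1)$. Since $\widehat q$ minimizes the empirical risk, $E_*\{\mu(f_*)-\widehat y(x_*)\}^2\le\|\mu-\bar Q\|_2^2+o_P(1)$, uniformly in $Q$. \qed

\subsection*{Proof of Theorem \ref{thm:linear}}
Split the times into residue classes modulo $\lceil C\log T\rceil+j+1$. By the coupling lemma of Berbee (1979), the blocks $(w_t,\epsilon_{t+1},\epsilon_{t+j+1})$ within each class can be replaced by independent copies, outside an event of total probability $o(1)$. The vector $w_t$ is sub-Gaussian with bounded norm. Bernstein's inequality and a net therefore bound the expected error of each sample moment, within each class, by $C(K\log T/T)^{1/2}$. Averaging over classes and arguing as for Theorem \ref{thm:rate} gives
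\[
\|H'\hM H-M\|=O_P\{(K\log T/T)^{1/2}+p^{-1}\},
\]
with $M$ defined by (\ref{eq:M}). It remains to show that $M=\Phi N(R)\Phi'+O(\tau)$.

List the scalar shocks as $\zeta=(\zeta_i)$ and write $w_t=A\zeta$, so that $AA'=\Omega$. Let $\Phi_2=\mathrm{diag}(\Phi,\Phi)$ and let $a_i$ be the columns of $\Phi_2'A$. Then $\|a_i\|\le2\tau$ and $\sum_i\|a_i\|^2=2L$. Put $\psi(z,\tilde z)=\langle m(z),m(\tilde z)\rangle$, $Z=\sum_ia_i\zeta_i$ and $S=E\nabla^2\psi(Z)$. For $i\ne l$, let $Z_0=Z-a_i\zeta_i-a_l\zeta_l$. Independence and Taylor's theorem give
\begin{align*}
E\{\psi(Z)\zeta_i\zeta_l\}&=E[\{\psi(Z)-\psi(Z_0+a_i\zeta_i)-\psi(Z_0+a_l\zeta_l)+\psi(Z_0)\}\zeta_i\zeta_l]\\
&=a_i'Sa_l+O(\tau\|a_i\|\|a_l\|).
\end{align*}
On the diagonal, $E\{\psi(Z)(\zeta_i^2-1)\}=E[\{\psi(Z)-\psi(Z-a_i\zeta_i)\}(\zeta_i^2-1)]=O(\tau)$, and $a_i'Sa_i=O(\tau)$.

Thus $E\{\psi(Z)(\zeta\zeta'-I)\}-A'\Phi_2S\Phi_2'A$ is the sum of a diagonal matrix with entries $O(\tau)$ and a matrix of Frobenius norm $O(\tau)$. Multiplying by $\Omega^{-1}A$ on the left and its transpose on the right gives $M=\Phi S_{12}\Phi'+O(\tau)$, where $S_{12}$ is the upper right block of $S$.

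Finally, replace the shocks one at a time by standard normal variables. Since $\nabla^2\psi$ has bounded third derivatives, $S$ changes by $O(\sum_i\|a_i\|^3)=O(\tau)$. For normal shocks, $S_{12}=N(R)$ by (\ref{eq:stein}) and the proof of Theorem \ref{thm:exh}. The subspace bound follows as in Theorem \ref{thm:rate}. \qed

\subsection*{Proof of Theorem \ref{thm:persist}}
Let $e_t=\delta^{-1/2}(f_{t+1}-f_t)=\xi_{t+1}+\delta^{1/2}b_t$ and $l_T=(\log T)^{1/2}$. The tail conditions give
\[
\max_t(\|\Phi'\xi_t\|+\|\Phi'b_t\|)=O_P(l_T),\qquad\max_t\|e_t\|^2=O_P(K+\log T).
\]
Bernstein's inequality holds for martingale differences that are conditionally sub-exponential. With a net, it gives $n^{-1}\sum_t\xi_{t+1}\xi_{t+1}'=\Sigma_\xi+O_P\{(K/T)^{1/2}\}$. Hence $n^{-1}\sum_te_te_t'=\Sigma_\xi+O_P(\tilde r)$. We show in three steps that
\begin{equation}\label{eq:num}
(n\delta)^{-1}\sum_t\omega_te_te_{t+2}'=\Sigma_\xi\Phi G\Phi'\Sigma_\xi+O_P(\tilde r).
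\end{equation}

\emph{Response noise.} The four responses in $\omega_t$ are conditionally independent, so
\[
\bar\omega_t:=E(\omega_t\mid F)=\langle m(z_{t+1})-m(z_t),\,m(z_{t+3})-m(z_{t+2})\rangle.
\]
Given $F$, the variables $\omega_t-\bar\omega_t$ are bounded, centered, and independent within each residue class modulo four. For such variables $\zeta_t$ and fixed $K\times K$ matrices $A_t$, the matrix Hoeffding inequality (Tropp, 2012) gives
\[
E\Big\|\sum\zeta_tA_t\Big\|\le C\{\log(2K)\}^{1/2}\max\Big(\Big\|\sum A_tA_t'\Big\|,\Big\|\sum A_t'A_t\Big\|\Big)^{1/2}.
\]
For $A_t=e_te_{t+2}'$, both norms on the right are $O_P\{T(K+\log T)\}$. Replacing $\omega_t$ by $\bar\omega_t$ in (\ref{eq:num}) therefore costs $O_P\{\delta^{-1}(K\log T/T)^{1/2}\}$.

\emph{Linearization.} Put $G_t=\Phi\sum_a\nabla m_a(z_t)\nabla m_a(z_t)'\Phi'$. Expanding both increments of $m$ about $z_t$ gives
\[
\max_t|\delta^{-1}\bar\omega_t-\xi_{t+1}'G_t\xi_{t+3}|=O_P(\delta^{1/2}l_T^3).
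\]
For any scalars $c_t$ and vectors $v_t,\tilde v_t$, we have $\|\sum c_tv_t\tilde v_t'\|\le\max|c_t|\,\|\sum v_tv_t'\|^{1/2}\|\sum\tilde v_t\tilde v_t'\|^{1/2}$. We can therefore replace $\delta^{-1}\bar\omega_t$ by $\xi_{t+1}'G_t\xi_{t+3}$, and then $e_te_{t+2}'$ by $\xi_{t+1}\xi_{t+3}'$, at total cost $O_P(\delta^{1/2}l_T^3)$.

\emph{Averaging.} For unit $u,v$, the variable $(u'\xi_{t+1})(\xi_{t+1}'G_t\xi_{t+3})(\xi_{t+3}'v)$ has conditional mean $u'\Sigma_\xi G_t\Sigma_\xi v$ given $\mathcal F_t$. Multiply it by the indicator that $\|\Phi'\xi_{t+1}\|$ and $\|\Phi'\xi_{t+3}\|$ are at most $C_1l_T$. For large $C_1$, all indicators equal one with probability tending to one, and the conditional means change by $O(1/T)$. The truncated variables have conditional sub-exponential norm $O(l_T^2)$. After centering they are martingale differences within each residue class modulo three. Bernstein's inequality and a net bound the fluctuation of the average by $O_P\{l_T^2(K/T)^{1/2}\}$. This is $O_P(\tilde r)$, because $\delta l_T^6\to0$. Thus (\ref{eq:num}) holds.

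Finally, $\delta^{-1/2}\widehat\Delta_t=He_t+\delta^{-1/2}\hL(u_{t+1}-u_t)$. By Lemma \ref{lem:factor}, part 2), using this vector in place of $He_t$ adds cross terms of order $\delta^{-3/2}T^{-1/2}$ and a quadratic term of order $\delta^{-2}(T^{-1}+p^{-1})$. The errors in $\widehat S/\delta$ are smaller by a factor $\delta$. Hence
\[
\delta^{-1}\widehat S=H\Sigma_\xi H'+O_P(\tilde r),\qquad
(n\delta^2)^{-1}\sum_t\omega_t\widehat\Delta_t\widehat\Delta_{t+2}'=H\Sigma_\xi\Phi G\Phi'\Sigma_\xi H'+O_P(\tilde r).
\]
This proves the first claim. The second follows as in Theorem \ref{thm:rate}. \qed

\subsection*{Proof of Theorem \ref{thm:lower}}
\emph{Step 1: reduction to a generating function.} Let $\Sigma_\rho=(\rho^{|s-t|})_{s,t\le T}$. Write $F=\Sigma_\rho^{1/2}\Xi$, where $\Xi$ has independent standard normal entries. Fix a response sequence $y$, and for $z,\zeta\in\R^T$ put
\[
W(z)=\prod_t\ell_{y_t}(z_t),\qquad \overline W(\zeta)=W(\Sigma_\rho^{1/2}\zeta)\big/E_{z\sim N(0,\Sigma_\rho)}W(z).
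\]
The likelihood ratio $d\mathbb P/d\mathbb Q$ at $(F,y)$ is $E_\phi\overline W(\Xi\phi)$. Let $a_i(\rho)$ be the squared norm of the Hermite component of $\overline W$ of degree $i$. Then $a_0=1$, and $a_i=0$ for odd $i$ because $W$ is even.

The components of degree $i$ of $\overline W(\Xi\phi)$ and $\overline W(\Xi\tilde\phi)$ have inner product $a_i(\rho)(\phi'\tilde\phi)^i$. For independent uniform $\phi,\tilde\phi$ and $i\le D$, we have $E(\phi'\tilde\phi)^i\le(D/K)^{i/2}$. Given $y$, the projection of the likelihood ratio on polynomials of degree at most $D$ thus has squared norm at most $\mathcal A\{(D/K)^{1/2},\rho\}$, where
\[
\mathcal A(q,\rho)=\sum_{i\ge0}a_i(\rho)q^i=\frac{\mathcal G(q,\rho)}{\mathcal G(0,\rho)},\qquad \mathcal G(q,\rho)=E\{W(z)W(\tilde z)\}.
\]
Here $(z,\tilde z)$ is centered normal with covariance $J_q\otimes\Sigma_\rho$ and $J_q=\left(\begin{smallmatrix}1&q\\q&1\end{smallmatrix}\right)$. By the Cauchy--Schwarz inequality applied to $\psi-E_{\mathbb Q}\psi$, it suffices to prove that, uniformly in $y$ and $T$,
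\begin{equation}\label{eq:goal}
\log\mathcal A(q,\rho)\le CT(q^2\rho^{2k-2}+q^k),\qquad0\le q,\rho\le c_0,
\end{equation}
for some $c_0>0$.

\emph{Step 2: $\log\mathcal A$ is analytic and $O(T)$.} The pairs $s_t=(z_t,\tilde z_t)$ form a Markov chain. Its transition density with respect to $\gamma=N(0,I_2)$ is
\[
\pi_{q,\rho}(s,\tilde s)=\frac{1}{(1-\rho^2)(1-q^2)^{1/2}}\exp\left\{\frac{\|\tilde s\|^2}2-\frac{(\tilde s-\rho s)'J_q^{-1}(\tilde s-\rho s)}{2(1-\rho^2)}\right\},
\]
and its initial density is $\pi_{q,0}$. The exponent is a quadratic form whose coefficients are analytic in $(q,\rho)$ and vanish at the origin. By dominated convergence, $\pi_{q,\rho}$ is an analytic $L^2(\gamma\otimes\gamma)$-valued function of complex $(q,\rho)$ near the origin, where it equals one.

Let $b\ge1$ bound all the $\ell_y$. Choose $c_0$ so that $b^2\|\pi_{q,\rho}-1\|_{L^2(\gamma\otimes\gamma)}\le1/6$ for $|q|,|\rho|\le2c_0$. Let $\nu_0=\gamma$, and let $\nu_t$ be the probability measure with density $\ell_{y_t}(z)\ell_{y_t}(\tilde z)\le b^2$ with respect to $\gamma$. Then $\|\pi_{q,\rho}-1\|_{L^2(\nu_{t-1}\otimes\nu_t)}\le1/6$. Starting from $v_0=1$, define
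\[
\tilde v_t(\tilde s)=\int\pi_{q,\rho}(s,\tilde s)v_{t-1}(s)\,\nu_{t-1}(ds),\qquad n_t=\int\tilde v_t\,d\nu_t,\qquad v_t=\tilde v_t/n_t,
\]
with $\pi_{q,0}$ in place of $\pi_{q,\rho}$ when $t=1$.

Suppose that $\int v_{t-1}d\nu_{t-1}=1$ and $\|v_{t-1}\|_{L^2(\nu_{t-1})}\le2$. The Cauchy--Schwarz inequality gives $\|\tilde v_t-1\|_{L^2(\nu_t)}\le1/3$. Hence $|n_t-1|\le1/3$ and $\|v_t\|_{L^2(\nu_t)}\le(4/3)/(2/3)=2$. By induction these bounds hold for all $t$, and each $n_t$ is analytic. Since $\mathcal G=\prod_{t\le T}n_t$, the function $\log\mathcal G=\sum_t\log n_t$ is analytic with modulus at most $T\log(3/2)$. Therefore $\log\mathcal A$ is analytic, with modulus at most $T$, on $|q|,|\rho|\le2c_0$.

\emph{Step 3: the low-order coefficients vanish.} In this step $T$ is fixed. For a multi-index $\alpha$, let
\[
B_\alpha(\Sigma)=\partial_u^\alpha\,E_{z\sim N(0,\Sigma)}W(z+u)\big|_{u=0}.
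\]
This is a smooth function of $\Sigma\succ0$. Let $1_s$ denote the $s$th unit multi-index. Differentiating the normal density gives $\partial B_\alpha/\partial\Sigma_{st}=B_{\alpha+1_s+1_t}$ for $s\ne t$. At the identity,
\[
B_\beta(I)=\prod_t(\beta_t!)^{1/2}E\{\ell_{y_t}(z_t)\mathcal H_{\beta_t}(z_t)\},
\]
which vanishes unless every $\beta_t$ is zero or at least $k$.

Let $0<i=|\alpha|<k$. Then $B_\alpha(I)=0$. A derivative of $B_\alpha$ of order $l\ge1$ in the off-diagonal entries equals some $B_\beta$ with $|\beta|=i+2l$ and at least two nonzero entries in $\beta$. It vanishes at $I$ unless $i+2l\ge2k$. The matrix $\Sigma_\rho-I$ is off-diagonal and $O(\rho)$, so $B_\alpha(\Sigma_\rho)=O(\rho^{k-i/2})$ as $\rho\downarrow0$.

Up to the factor $(i!)^{-1/2}/EW(z)$, the Hermite coefficient of $\overline W$ of degree $i$ is $(\Sigma_\rho^{1/2})^{\otimes i}$ applied to the tensor with entries $B_\alpha(\Sigma_\rho)$. Hence $a_i(\rho)=O(\rho^{2k-i})$. Recall also that $a_1=0$. The Taylor series of $\mathcal A-1$ therefore contains only monomials $q^i\rho^l$ with
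\[
i\ge k,\qquad\text{or}\qquad i\ge2\ \text{ and }\ i+l\ge2k.
\]
This set of monomials is closed under multiplication, so the same is true of $\log\mathcal A$.

\emph{Step 4: conclusion.} By Step 2 and Cauchy's estimates, the coefficient of $q^i\rho^l$ in $\log\mathcal A$ has modulus at most $T(2c_0)^{-i-l}$. Summing over the monomials allowed by Step 3 gives, for $0\le q,\rho\le c_0$,
\[
|\log\mathcal A(q,\rho)|\le CT\Big(q^k+\sum_{2\le i<k}q^i\rho^{2k-i}\Big).
\]
Each term of the last sum is at most $q^2\rho^{2k-2}$ if $q\le\rho$, and at most $q^k$ otherwise. This proves (\ref{eq:goal}). \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arpe, J. and Mossel, E. (2008). Agnostically learning juntas from random walks. arXiv:0806.4210.

Berbee, H. C. P. (1979). \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematisch Centrum, Amsterdam.

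Bshouty, N. H., Mossel, E., O'Donnell, R. and Servedio, R. A. (2005). Learning DNF from random walks. \emph{J. Comput. System Sci.} 71, 250--265.

Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280, 643--689.

Cook, R. D. (1998). \emph{Regression Graphics}. Wiley.

Cornacchia, E., Mikulincer, D. and Mossel, E. (2026). The benefits of temporal correlations: SGD learns $k$-juntas from random walks efficiently. arXiv:2605.10237.

Damian, A., Lee, J. D. and Bruna, J. (2025). The generative leap: sharp sample complexity for efficiently learning Gaussian multi-index models. arXiv:2506.05500.

Damian, A., Pillaud-Vivien, L., Lee, J. D. and Bruna, J. (2024). Computational-statistical gaps in Gaussian single-index models. arXiv:2403.05529.

De, A., Mossel, E. and Neeman, J. (2019). Is your function low-dimensional? \emph{Conference on Learning Theory}.

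Diakonikolas, I., Kane, D. M., Kontonis, V., Tzamos, C. and Zarifis, N. (2024). Agnostically learning multi-index models with queries. arXiv:2312.16616.

Fan, J., Xue, L. and Yao, J. (2017). Sufficient forecasting using factor models. \emph{J. Econometrics} 201, 292--306.

Hall, P. and Li, K.-C. (1993). On almost linearity of low dimensional projections from high dimensional data. \emph{Ann. Statist.} 21, 867--889.

Kunisky, D., Wein, A. S. and Bandeira, A. S. (2019). Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.

Latourelle-Vigeant, H. and Misiakiewicz, T. (2026). Statistical-computational trade-offs in learning multi-index models via harmonic analysis. arXiv:2602.09959.

Li, B. and Wang, S. (2007). On directional regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} 102, 997--1008.

Li, K.-C. (1991). Sliced inverse regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} 86, 316--327.

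Li, K.-C. (1992). On principal Hessian directions for data visualization and dimension reduction: another application of Stein's lemma. \emph{J. Amer. Statist. Assoc.} 87, 1025--1039.

Luo, W., Xue, L., Yao, J. and Yu, X. (2022). Inverse moment methods for sufficient forecasting using high-dimensional predictors. \emph{Biometrika} 109, 473--487. arXiv:1705.00395.

Matilainen, M., Croux, C., Nordhausen, K. and Oja, H. (2017). Supervised dimension reduction for multivariate time series. \emph{Econometrics and Statistics} 4, 57--69.

Sriperumbudur, B. K., Gretton, A., Fukumizu, K., Sch\"olkopf, B. and Lanckriet, G. R. G. (2010). Hilbert space embeddings and metrics on probability measures. \emph{J. Mach. Learn. Res.} 11, 1517--1561.

Stock, J. H. and Watson, M. W. (2002). Forecasting using principal components from a large number of predictors. \emph{J. Amer. Statist. Assoc.} 97, 1167--1179.

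Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Xia, Y. (2007). A constructive approach to the estimation of dimension reduction directions. \emph{Ann. Statist.} 35, 2654--2690.

Yuan, G., Xu, M., Kpotufe, S. and Hsu, D. (2023). Efficient estimation of the central mean subspace via smoothed gradient outer products. arXiv:2312.15469.

\endgroup
\end{document}
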